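\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\sE{{\mathscr E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\fD{{\mathfrak D}}
\def\fM{{\mathfrak M}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the closure of diffusions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C25, 35B27; Secondary 49J45, 60J46, 05C10.}

\begin{abstract}
A diffusion functional is a Dirichlet integral with a scalar conductivity. In dimension three, every Dirichlet form vanishing on constants is known to be a Mosco limit of diffusion functionals, and the closure is also known in dimension one. We treat the plane, with no uniform bound on the conductivities. By darning connected sets into points and joining these points through jumps of the scale, we identify the Mosco closure with the closure of finite planar networks whose vertices are arbitrary measurable sets. We deduce that the $\Gamma$-closure consists of all Dirichlet forms vanishing on constants. The Mosco closure is strictly smaller. It contains no diffusion with a non-zero bounded continuous jump kernel and no stable form of index at least one. It contains a bipartite network exactly when the underlying graph avoids a finite list of minors. For $K_{p,q}$ this happens if and only if $(p-2)(q-2)\le 4$.
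\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The word ``closure'' in the title has two customary meanings, one for Mosco convergence and one for $\Gamma$-convergence. In space they give the same set. We will see that in the plane they do not, and that the reason is Euler's formula.

Which energies can be produced by mixing ordinary conductors? Let $\Omega$ be a bounded connected Lipschitz domain. A \emph{diffusion functional} is
\begin{equation}\label{eq:diff}
\sE_\alpha(u)=\int_\Omega\alpha|\nabla u|^2dx,\qquad u\in H^1(\Omega),
\end{equation}
extended by $+\infty$ to $L^2(\Omega)$, where $\alpha>0$ and $\alpha,1/\alpha\in L^\infty(\Omega)$. The \emph{closure problem} asks for all limits of such functionals when the bounds on $\alpha$ are allowed to degenerate. Mosco \cite{M94} showed that the limits are Dirichlet forms, possibly with a non-dense domain, and that jumps may appear. Camar-Eddine and Seppecher \cite{CS02} proved that in dimension three every Dirichlet form vanishing on constants is a Mosco limit. Alibert and Seppecher \cite{AS08} solved the problem in dimension one, where the limits remain local in a suitable sense.

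The construction of \cite{CS02} needs thin fibres that pass one another without touching, and this cannot be done in the plane. The main planar result that we know is due to Briane and Casado-D\'iaz \cite{BC07}: if the conductivities are uniformly bounded from below, then the limit is again a diffusion. Without that bound non-local effects occur, as in double porosity models \cite{ADH90}. To our knowledge it has remained open what the planar closure is, and even whether it is smaller than the closure in space.

Our starting point is the treatment of discontinuous scales by Li \cite{Li22}, which builds on Sch\"utze \cite{S79}. On an interval, \eqref{eq:diff} is the form with scale $\int dx/\alpha$. Li allows the scale to have jumps and flat pieces, regards the result as a Dirichlet form in the wide sense, and then rebuilds the state space. A jump of the scale separates two points and puts a resistor between them. A flat piece is \emph{darned}, that is, collapsed into one point. The form is then understood on the new space, with its new topology.

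We carry this idea over to the plane. On an interval the two operations preserve the order of points. In the plane, disjoint connected sets can approximate any measurable partition, so darning erases the geometry of $\Omega$ and leaves only the planarity of an abstract graph. This gives Theorem~\ref{THM:network}: the Mosco closure $\fM$ of the diffusion functionals equals the Mosco closure of the finite planar networks whose vertices are arbitrary measurable subsets of $\Omega$.

For $\Gamma$-convergence even planarity leaves no trace. Theorem~\ref{THM:gamma} shows that the $\Gamma$-closure consists of all Dirichlet forms vanishing on constants.

For Mosco convergence, which is the convergence of heat semigroups, planarity does leave a trace. It is weaker than Kuratowski's condition, because one vertex of a limiting network may be shared among many vertices of the approximating ones. In Theorem~\ref{THM:bip} we prove that a bipartite network belongs to $\fM$ if and only if its graph is \emph{fractionally planar}, a minor-closed property enjoyed by every toroidal graph. Thus $K_{4,4}$ can be realized and $K_{5,5}$ cannot. Theorem~\ref{THM:jump} gives an obstruction for forms of infinite rank: a limit whose small displacements have unbounded variation in all directions cannot also have a jump density bounded below between two discs. In particular, a diffusion with a bounded continuous jump kernel lies in $\fM$ only when the kernel vanishes. In contrast with \cite{BC07}, nothing is assumed about the approximating conductivities.

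Theorem~\ref{THM:network} describes all of $\fM$, but we turn this description into a test of membership only for the classes just mentioned. For instance, we do not decide whether the stable forms of index less than one belong to $\fM$.

We recall the two convergences in \S\ref{SEC2} and pass to planar networks in \S\ref{SEC3}. The $\Gamma$-closure is found in \S\ref{SEC4}. Bipartite networks are studied in \S\ref{SEC5} and diffusions with jumps in \S\ref{SEC6}. Examples are collected in \S\ref{SEC7}, and an elementary geometric lemma is proved in the appendix.

\subsection*{Notations}
From now on $\Omega\subset\bR^2$, and after a dilation $|\Omega|=1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2=L^2(\Omega)$. The total mass of a measure $\sigma$ is $|\sigma|$. Absolutely continuous measures are identified with their densities. All graphs are finite and simple. The \emph{components} of a set of vertices are those of the subgraph it induces.

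\section{Dirichlet forms in the wide sense and their limits}\label{SEC2}

\subsection{Forms and resolvents}
Let $\fD$ be the set of lower semicontinuous quadratic forms $\sE:L^2\to[0,\infty]$ such that
\[
\sE(1)=0,\qquad \sE((0\vee u)\wedge1)\le\sE(u)\quad\text{for all }u\in L^2.
\]
The domain $\{\sE<\infty\}$ need not be dense. The resolvent $R_\lambda$ and the semigroup $P_t$ are defined as usual on the closure of the domain, and they vanish on its orthogonal complement. The operators $\lambda R_\lambda$ and $P_t$ are symmetric, preserve positivity and fix constants. Each of them is therefore represented by a symmetric probability measure on $\Omega^2$ with Lebesgue marginals. We write $p_t$ for the measure with
\[
\iint f(x)g(y)\,p_t(dx,dy)=(f,P_tg).
\]
The \emph{Yosida approximations}
\begin{equation}\label{eq:yosida}
\sE^\lambda(u):=\min_v\{\sE(v)+\lambda\|u-v\|^2\}=\lambda(u-\lambda R_\lambda u,u)
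\end{equation}
increase to $\sE(u)$ as $\lambda\uparrow\infty$. If $\sE(u)<\infty$, then $\lambda R_\lambda u\to u$ and
\begin{equation}\label{eq:resenergy}
\sE(\lambda R_\lambda u)=\lambda(u-\lambda R_\lambda u,\lambda R_\lambda u)\le\sE(u).
\end{equation}

\subsection{Two convergences}
A sequence $\sE_n$ \emph{$\Gamma$-converges} to $\sE$ if
\begin{itemize}
\item[(a)] $\liminf\sE_n(u_n)\ge\sE(u)$ whenever $u_n\to u$ in $L^2$;
\item[(b)] every $u$ is the $L^2$-limit of some $u_n$ with $\limsup\sE_n(u_n)\le\sE(u)$.
\end{itemize}
It \emph{Mosco converges} if, in addition, (a) holds for weakly convergent sequences. By a diagonal argument, it is enough to check (b) on a set that is dense in the domain for the form norm.

We use three known facts about sequences in $\fD$.
\begin{itemize}
\item[(F1)] A $\Gamma$-limit belongs to $\fD$; see \cite{M94}.
\item[(F2)] Mosco convergence is equivalent to strong convergence of the resolvents; see \cite[Theorem~2.4.1]{M94}. Hence it is metrizable. It implies $\sE_n^\lambda(u)\to\sE^\lambda(u)$ and, by functional calculus, strong convergence of the semigroups at each $t>0$.
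\item[(F3)] $\sE_n$ $\Gamma$-converges to $\sE$ if and only if, for all $u$,
\[
\sE(u)=\sup_\lambda\liminf_n\sE_n^\lambda(u)=\sup_\lambda\limsup_n\sE_n^\lambda(u);
\]
see \cite[Chapter~9]{DM93}.
\end{itemize}

\begin{definition}
The \emph{Mosco closure} $\fM$ is the set of Mosco limits of diffusion functionals. The \emph{$\Gamma$-closure} is the smallest set that contains the diffusion functionals and is closed under $\Gamma$-limits.
\end{definition}

By (F2), $\fM$ is closed under Mosco limits.

\subsection{Correction of marginals}
The following observation will be used several times.

\begin{lemma}\label{LM:trim}
Let $\sigma$ be a finite measure on a product space with marginals $\sigma_1,\sigma_2$, and let $\mu,\nu$ be probability measures on the factors. There is a measure $\sigma'\le\sigma$ with marginals at most $\mu$ and $\nu$ such that
\[
|\sigma'|\ge|\sigma|-|(\sigma_1-\mu)^+|-|(\sigma_2-\nu)^+|.
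\]
Moreover, some coupling of $\mu$ and $\nu$ dominates $\sigma'$.
\end{lemma}
\begin{proof}
Multiply $\sigma$ by $\frac{d(\sigma_1\wedge\mu)}{d\sigma_1}(x)\frac{d(\sigma_2\wedge\nu)}{d\sigma_2}(y)$ to obtain $\sigma'$. If $|\sigma'|<1$, add $(\mu-\sigma_1')\otimes(\nu-\sigma_2')/(1-|\sigma'|)$ to obtain the coupling.
\end{proof}

\section{Darning and planar networks}\label{SEC3}

\subsection{Networks on $\Omega$}

\begin{definition}
A \emph{network} consists of a graph $G$, conductances $c_{vw}>0$ on its edges, and a partition of $\Omega$ into measurable \emph{cells} $\Omega_v$ of positive measure, one for each vertex $v$. Its form is
\[
\sE(u)=\sum_{\text{edges }vw}c_{vw}(u_v-u_w)^2\quad\text{if }u=\sum_vu_v1_{\Omega_v},
\]
and $\sE(u)=\infty$ for all other $u$. The network is \emph{planar} if $G$ is a planar graph.
\end{definition}

No relation is required between the graph and the position of the cells in $\Omega$. We identify a network with its form, a set of vertices with the union of its cells, and a function on the vertices with a function on $\Omega$. We put $c_{vw}=0$ for non-adjacent vertices. The generator is
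\[
Lu(v)=|\Omega_v|^{-1}\sum_wc_{vw}(u_w-u_v).
\]

The next lemma provides the sets $D_v$ that will be darned and the rectangles $Q_e$ across which the scale will jump. It is proved in Appendix~\ref{APP}.

\begin{lemma}\label{LM:geom}
Given a planar network and $\eps>0$, there are
\begin{itemize}
\item[(1)] connected open sets $D_v$ with pairwise disjoint closures in $\Omega$;
\item[(2)] compact sets $S_v\subset D_v$ of positive measure with $|S_v\triangle\Omega_v|<\eps$;
\item[(3)] pairwise disjoint closed rectangles $Q_e\subset\Omega$, one for each edge $e=vw$.
\end{itemize}
The rectangle $Q_e$ meets $\bigcup_z\overline{D_z}$ exactly in two opposite sides $\Sigma_{e,v}$ and $\Sigma_{e,w}$. The set $D_v$ contains an open rectangle with side $\Sigma_{e,v}$ and coincides with it near that side.
\end{lemma}

\subsection{The Mosco closure}

\begin{theorem}\label{THM:network}
A form belongs to $\fM$ if and only if it is a Mosco limit of planar networks.
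\end{theorem}
\begin{proof}
Since Mosco convergence is metrizable, it suffices to approximate each of the two classes by the other.

\emph{Planar networks belong to $\fM$.} Let $\sE$ be a planar network and apply Lemma~\ref{LM:geom}. For $u\in H^1(\Omega)$, let $\bar u_v$ and $\bar u_{e,v}$ be its averages over $S_v$ and $\Sigma_{e,v}$. Since $D_v$ is connected, the Poincar\'e inequality along chains of discs and the trace inequality in a rectangle give $C_\eps>0$ with
\begin{equation}\label{eq:poincare}
\int_{S_v}|u-\bar u_v|^2dx+\sum_{e\ni v}|\bar u_{e,v}-\bar u_v|^2\le C_\eps\int_{D_v}|\nabla u|^2dx .
\end{equation}
Given values $f=(f_v)$, consider the function equal to $f_v$ on $\overline{D_v}$ and affine on each $Q_e$. It is locally Lipschitz on a compact set. So it has an extension $f_\eps$ to $\Omega$ with $|f_\eps|\le\max|f|$ and $|\nabla f_\eps|\le\Lambda_\eps\max|f|$, where $\Lambda_\eps\ge1$ does not depend on $f$.

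Put $\alpha_\eps=C_\eps/\eps$ on each $D_v$. On $Q_e$ let $\alpha_\eps$ be $c_e$ times the distance between the two distinguished sides, divided by their length. Elsewhere put $\alpha_\eps=\eps/\Lambda_\eps^2$. As $\eps\to0$ we have $f_\eps\to f$ in $L^2$ and
\[
\sE_{\alpha_\eps}(f_\eps)\le\sE(f)+\eps\max|f|^2 .
\]
This proves (b).

Now let $u^\eps\to u$ weakly with bounded energies. Along a subsequence $\bar u^\eps_v\to f_v$ for every $v$. By \eqref{eq:poincare}, $u^\eps1_{S_v}\to f_v1_{\Omega_v}$ in $L^2$ and $\bar u^\eps_{e,v}\to f_v$. The complement of $\bigcup S_v$ has vanishing measure, so $u=f$. The Cauchy--Schwarz inequality gives
\[
\int_{Q_e}\alpha_\eps|\nabla u^\eps|^2dx\ge c_e(\bar u^\eps_{e,v}-\bar u^\eps_{e,w})^2 ,
\]
and (a) follows.

\emph{Diffusion functionals are limits of planar networks.} Take as cells the squares of a grid of mesh $h=2^{-n}$ whose closures lie in $\Omega$. The rest of $\Omega$ is one isolated vertex. Let $\alpha_h$ be the average of $\alpha$ on each square. Join each square to its right and upper neighbours, when these are cells, with conductance equal to its value of $\alpha_h$. This network is planar. Its energy is
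\[
\sum_{i=1,2}\int_{\Omega_{h,i}}\alpha_h|\partial_i^hu|^2dx,
\]
where $\partial_i^h$ is the difference quotient and the sets $\Omega_{h,i}$ exhaust $\Omega$. Note that $\alpha_h\to\alpha$ a.e., with uniform upper and lower bounds.

For $u\in C^\infty(\overline\Omega)$, sampling at the centres of the squares proves (b), and these functions are dense in $H^1(\Omega)$. If $u_h\to u$ weakly with bounded energies, then $u\in H^1(\Omega)$ and $1_{\Omega_{h,i}}\alpha_h^{1/2}\partial_i^hu_h\to\alpha^{1/2}\partial_iu$ weakly. This proves (a).
\end{proof}

\begin{remark}
It follows that $\fM$ is invariant under all measure preserving automorphisms of $\Omega$. Up to isomorphism it does not depend on the shape of $\Omega$.
\end{remark}

\section{The $\Gamma$-closure}\label{SEC4}

Call $\sE$ a \emph{pure jump form} if $\sE=\sum_{k\ge1}\sE_{(k)}$ on all of $L^2$, where
\[
\sE_{(k)}(u)=\iint(u(x)-u(y))^2J_k(dx,dy)
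\]
and each $J_k$ is a symmetric measure whose marginal is at most $M_k\,dx$ for some $0<M_k<\infty$. Every symmetric measurable kernel $0\le j(x,y)<\infty$ gives such a form, with its maximal domain. Yosida approximation reduces the closure problem to these forms, as it does in \cite{CS02}. We will approximate them by networks whose graphs are matchings.

\begin{theorem}\label{THM:gamma}
Every pure jump form is the $\Gamma$-limit of a sequence of diffusion functionals. The $\Gamma$-closure of the diffusion functionals is $\fD$.
\end{theorem}
\begin{proof}
After adding mass on the diagonal, we may assume that the marginal of $J_k$ equals $M_k\,dx$. Let $(f_j)$ be dense in the domain of $\sE$ for the form norm. Each $\sE_{(k)}$ is continuous on $L^2$. So we can choose finite partitions $\mathcal P_n$, whose conditional expectations $\Pi_n$ tend strongly to the identity, such that
\begin{equation}\label{eq:recover}
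\sum_{k\le n}\sE_{(k)}(\Pi_nf_j)\le\sE(f_j)+1/n,\qquad j\le n .
\end{equation}
Cut each $A\in\mathcal P_n$ into a remainder and pieces $A^{k,B}$, for $k\le n$ and $B\in\mathcal P_n$, with
\[
|A^{k,B}|=2^{-k}M_k^{-1}J_k(A\times B).
\]
Discard the null pieces. For $A\ne B$, join $A^{k,B}$ to $B^{k,A}$ with conductance $2J_k(A\times B)$. The resulting network $\sE_n$ is a matching, so it is planar.

Let $\sE_{n,k}$ be the contribution of the edges with index $k$. On the domain of $\sE_n$ we have $\sE_{n,k}(u)\le2^{k+2}M_k\|u\|^2$. Moreover $\sE_{n,k}(\Pi_nu)=\sE_{(k)}(\Pi_nu)$ for all $u$. Hence $\sE_{n,k}(u_n)\to\sE_{(k)}(u)$ whenever $u_n\to u$ strongly and $\sE_n(u_n)<\infty$. Summing over $k$ gives (a), and \eqref{eq:recover} gives (b). So $\sE_n$ $\Gamma$-converges to $\sE$.

Let $(g_j)$ be dense in $L^2$. By Theorem~\ref{THM:network} and (F2), there are conductivities $\alpha_n$ with
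\[
|\sE_{\alpha_n}^\lambda(g_j)-\sE_n^\lambda(g_j)|\le1/n\qquad\text{for }j,\lambda\in\{1,\dots,n\}.
\]
Both forms are bounded by $\lambda\|\cdot\|^2$. So their difference tends to zero at every $u$, for every integer $\lambda$. By (F3), $\sE_{\alpha_n}$ also $\Gamma$-converges to $\sE$.

Finally let $\sE\in\fD$ be arbitrary. By \eqref{eq:yosida}, $\sE^\lambda$ is a pure jump form, whose measure is $\lambda/2$ times the one representing $\lambda R_\lambda$. These continuous forms increase to $\sE$, so they $\Gamma$-converge to it. Together with (F1) this proves the second assertion.
\end{proof}

\begin{remark}
For a general element of $\fD$ we have passed to the limit twice. We do not claim that a single sequence always suffices.
\end{remark}

\section{Bipartite networks in the Mosco closure}\label{SEC5}

\subsection{Fractionally planar graphs}
The following notion is a weighted and approximate version of the planar covers of Negami \cite{N88} and the planar emulators of Fellows \cite{Fe85}.

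\begin{definition}
An \emph{$\eta$-emulator} of a graph $H$ is a planar graph $G$ with a homomorphism to $H$, vertex weights $w>0$ and edge weights $\omega\ge0$, such that
\begin{itemize}
\item[(1)] $w$ is a probability measure on the fibre over each vertex of $H$;
\item[(2)] for each edge $ij$ of $H$, the restriction of $\omega$ to the edges over $ij$ has mass at least $1-\eta$, and its marginals on the fibres over $i$ and $j$ are at most $w$.
\end{itemize}
We call $H$ \emph{fractionally planar} if it has an $\eta$-emulator for every $\eta>0$.
\end{definition}

\begin{lemma}\label{LM:frac}
\begin{itemize}
\item[(1)] Every graph that embeds in the torus is fractionally planar.
\item[(2)] A fractionally planar graph with $N$ vertices has at most $3N$ edges, and at most $2N$ if it is bipartite.
\item[(3)] Every minor of a fractionally planar graph is fractionally planar.
\end{itemize}
\end{lemma}
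\begin{proof}
(1) Lift the graph to $\bR^2$, keep the vertices in an $n\times n$ block of fundamental domains, and put $w=\omega=n^{-2}$. This is an $O(1/n)$-emulator.

(2) Both ends of an edge with $\omega>s$ have $w>s$. By Euler's formula,
\[
\#\{\omega>s\}\le3\,\#\{w>s\}.
\]
If $H$ is bipartite then so is $G$, and $3$ can be replaced by $2$. Integrate over $s>0$ and let $\eta\to0$.

(3) Deletions cause no difficulty. To contract an edge $ij$, contract each component $K$ of the union of the two fibres. Let $w_i(K)$ and $w_j(K)$ be its weights in these fibres, and give $K$ their average as its new weight. Both are at least the $\omega$-mass of the edges inside $K$, so $\sum_K|w_i(K)-w_j(K)|\le2\eta$. For each common neighbour $k$ of $i$ and $j$, delete the edges over $jk$. Merge parallel edges and add their weights. Lemma~\ref{LM:trim} now gives a $2\eta$-emulator.
\end{proof}

\subsection{The characterization}

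\begin{theorem}\label{THM:bip}
Let $\sE$ be a network with graph $H$. If $H$ is fractionally planar, then $\sE\in\fM$. If $H$ is bipartite, the converse holds as well.
\end{theorem}
\begin{proof}
Denote the cells, conductances and generator of $\sE$ by $\Omega_i$, $c_{ij}$ and $L$.

\emph{Sufficiency.} Take a $(1/n)$-emulator and a dense sequence $(g_k)$ in $L^2$. By Lyapunov's convexity theorem we can cut $\Omega_i$ into cells of measures $w(z)|\Omega_i|$, indexed by the fibre over $i$, so that $g_1,\dots,g_n$ have the same averages on each of these cells as on $\Omega_i$. Give the edges over $ij$ the conductances $c_{ij}\omega$. This defines a planar network $\sE_n\le\sE$, so (b) holds.

The conditional expectations on the new cells converge strongly to the one on $\{\Omega_i\}$. So if $u_n\to u$ weakly and $\sE_n(u_n)<\infty$, then $u$ equals a constant $u_i$ on each $\Omega_i$. Summing over the edges $zz'$ above $ij$, we have
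\[
\sum\omega(zz')(u_n(z)-u_n(z'))^2\ge\Big(\sum\omega(zz')u_n(z)-\sum\omega(zz')u_n(z')\Big)^2 .
\]
By the Cauchy--Schwarz inequality, the two sums on the right differ by $O(n^{-1/2})$ from the averages of $u_n$ over $\Omega_i$ and $\Omega_j$. So the right side tends to $(u_i-u_j)^2$. This proves (a), and $\sE\in\fM$ by Theorem~\ref{THM:network}.

\emph{Necessity.} Let $\cA$ and $\cB$ be the two parts of $H$. Let planar networks $\sE_n$, with generators $L_n$ and conductances $c^n$, Mosco converge to $\sE$. We construct scale functions on them and darn the components of their level sets.

\emph{Step 1: scale functions.} There are functions $h_i=h_i^n>0$ on the $n$-th network such that
\begin{equation}\label{eq:scales}
\sum_ih_i=1,\qquad h_i\to1_{\Omega_i},\qquad L_nh_i\to L1_{\Omega_i}\quad\text{in }L^2 .
\end{equation}
Indeed, let $\Pi_n$ be the projection on the domain of $\sE_n$. By (b), $\Pi_n1_{\Omega_i}\to1_{\Omega_i}$. So for fixed $\lambda$,
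\[
L_n\lambda R^n_\lambda1_{\Omega_i}=\lambda(\lambda R^n_\lambda1_{\Omega_i}-\Pi_n1_{\Omega_i})\to\lambda R_\lambda L1_{\Omega_i}.
\]
Take $\lambda R^n_\lambda1_{\Omega_i}$ with $\lambda=\lambda_n\to\infty$ slowly. To make these functions strictly positive, mix them with a vanishing proportion of the uniform probability vector.

Put $f=\sum_{b\in\cB}h_b$ and $g=1-f$. Put $\varphi_a=h_a/g$ for $a\in\cA$ and $\varphi_b=h_b/f$ for $b\in\cB$. Write $\nabla$ for the difference along an edge $zz'$. The discrete Picone identity
\[
f(z)f(z')(\nabla\varphi_b)^2=(\nabla h_b)^2-\nabla f\,\nabla(h_b^2/f)
\]
and \eqref{eq:scales} give
\begin{equation}\label{eq:picone}
\begin{aligned}
T_b&:=\sum_{zz'}c^n_{zz'}f(z)f(z')(\nabla\varphi_b)^2\\
&\phantom{:}=(L_nf,h_b^2/f)-(L_nh_b,h_b)\longrightarrow\sum_{b'\in\cB\setminus\{b\}}c_{bb'}=0 .
\end{aligned}
\end{equation}
Here we used that $h_b^2/f\to1_{\Omega_b}$ in $L^2$ and that $H$ is bipartite. Define $T_a$ in the same way with $g$ and $\varphi_a$. Then $T_a\to0$ too.

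\emph{Step 2: level sets.} Fix $0<\eta<1/4$. For $s\in(1/3,2/3)$ and $\theta\in(1-2\eta,1-\eta)$, put
\[
U_a=\{f\le s,\ \varphi_a>\theta\},\qquad W_b=\{f>s,\ \varphi_b>\theta\}.
\]
All these sets are disjoint. By \eqref{eq:scales}, $|U_a\triangle\Omega_a|$ and $|W_b\triangle\Omega_b|$ tend to zero, uniformly in $s$ and $\theta$. Give a component $K$ of $U_a$ the weight $w(K)=|K|/|U_a|$, and a component $K'$ of $W_b$ the weight $w(K')=|K'|/|W_b|$.

Call an oriented edge $zz'$ \emph{crossing} if $f(z)\le s<f(z')$. For such an edge put $I(zz')=c^n_{zz'}(f(z')-f(z))>0$. We claim that $s$ and $\theta$ can be chosen, depending on $n$, so that for all $a\in\cA$ and $b\in\cB$
\begin{equation}\label{eq:flux}
\begin{aligned}
&\sum_{K\subset U_a}\Big|\sum_{zz'\text{ crossing},\ z\in K}I(zz')\varphi_b(z')-c_{ab}w(K)\Big|\to0,\\
&\sum_{K'\subset W_b}\Big|\sum_{zz'\text{ crossing},\ z'\in K'}I(zz')\varphi_a(z)-c_{ab}w(K')\Big|\to0 .
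\end{aligned}
\end{equation}

Since $L1_{\Omega_b}=c_{ab}/|\Omega_a|$ on $\Omega_a$, we have $\sum_K|\int_KL_nh_b\,dx-c_{ab}w(K)|\to0$. The integral equals the sum of $c^n\nabla h_b$ over the edges leaving $K$. Choose $s$ and $\theta$ independently and uniformly at random. An edge leaving $K$ is of one of two kinds.

If it is not crossing, then $g\ge1/3$ at both ends, and $\theta$ lies between the two values of $\varphi_a$. The expected sum of $c^n|\nabla h_b|$ over all such edges is at most
\[
\frac3\eta\sum_{zz'}c^n_{zz'}|\nabla h_b|\sqrt{g(z)g(z')}\,|\nabla\varphi_a|\le\frac3\eta\,\sE_n(h_b)^{1/2}T_a^{1/2}.
\]
If it is crossing, write $\nabla h_b=\varphi_b(z')\nabla f+f(z)\nabla\varphi_b$. A given edge is crossing with probability at most $3|\nabla f|$, and then $f(z)\le\sqrt{f(z)f(z')}$. So the expected sum of $c^nf(z)|\nabla\varphi_b|$ over the crossing edges is at most $3\sE_n(f)^{1/2}T_b^{1/2}$.

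The energies are bounded by \eqref{eq:scales}. Thus the first expression in \eqref{eq:flux} tends to zero in expectation. By symmetry so does the second, and the claim follows.

\emph{Step 3: darning.} Put $C=\sum_{a,b}c_{ab}$. The sum of $I$ over all crossing edges equals $\int_{\{f\le s\}}L_nf\,dx$, which tends to $C$. Sum \eqref{eq:flux} over $a$ and $b$, using $\sum_a\varphi_a=\sum_b\varphi_b=1$. It follows that the crossing edges which do not go from $\bigcup U_a$ to $\bigcup W_b$ contribute $o(1)$ to this sum.

Contract each component of each $U_a$ and $W_b$, and delete all other vertices. The resulting graph is planar. Put
\[
\widetilde\omega(KK')=\theta\sum_{z\in K,\,z'\in K'}I(zz').
\]
By \eqref{eq:flux}, the marginals of $\widetilde\omega$ on $U_a\times W_b$ exceed $c_{ab}w$ by a total of $o(1)$. In particular its mass there is at most $c_{ab}+o(1)$. Its total mass is at least $(1-2\eta)C-o(1)$. Hence its mass on each $U_a\times W_b$ is at least $c_{ab}-2\eta C-o(1)$.

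Keep only the edges over edges $ab$ of $H$, divide their weights by $c_{ab}$, and apply Lemma~\ref{LM:trim}. For large $n$ this gives an $O(\eta)$-emulator of $H$.
\end{proof}

The theorem of Robertson and Seymour \cite{RS04} says that every minor-closed class of graphs is defined by finitely many excluded minors. With Lemma~\ref{LM:frac}~(3) it gives the following analogue of Kuratowski's theorem.

\begin{corollary}
There is a finite list of graphs such that a bipartite network belongs to $\fM$ if and only if its graph has no minor in the list. In particular, membership depends neither on the conductances nor on the cells.
\end{corollary}

\section{Diffusions with jumps}\label{SEC6}

Consider the following conditions on $\sE\in\fD$. Here $B$ and $Z$ are open discs in $\Omega$ with disjoint closures.
\begin{itemize}
\item[(LJ)] \emph{Long jumps.} There is $c>0$ such that $p_t\ge ct\,dx\,dy$ on $B\times Z$ for all small $t$.
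\item[(UV)] \emph{Unbounded variation.} There are radial functions $k_t\ge0$ such that $p_t\ge k_t(y-x)\,dx\,dy$ on $B\times B$ for all small $t$, and
\[
\limsup_{t\downarrow0}\frac1t\int_{|h|\le\rho}|h|k_t(h)\,dh=\infty\qquad\text{for every }\rho>0.
\]
\end{itemize}
By (UV), each of many points in $B$ can be connected to two fixed regions of $B$. By (LJ), it can also be connected to $Z$. We will show that planar networks cannot imitate this pattern $K_{3,m}$ when $m$ is large.

\subsection{A counting lemma}
Let $U_1,\dots,U_m$ be pairwise disjoint sets of vertices of a planar graph, and let $W_1,W_2,W_3$ also be pairwise disjoint. This time $U_a$ may meet $W_b$. An \emph{$(a,b)$-link} is a walk that
\begin{itemize}
\item[(1)] starts in $U_a\setminus W_b$ and ends in $W_b\setminus U_a$;
\item[(2)] consists of an initial part in $U_a$ followed by a final part in $W_b$;
\item[(3)] avoids $U_{a'}$ for $a'\ne a$ and $W_{b'}$ for $b'\ne b$.
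\end{itemize}

\begin{lemma}\label{LM:count}
Let $\mu_1,\dots,\mu_m,\nu_1,\nu_2,\nu_3$ be probability measures on the vertices. Suppose that each pair $\mu_a,\nu_b$ has a coupling under which the two vertices are the ends of an $(a,b)$-link with probability at least $9/10$. Then $m\le132$.
\end{lemma}
\begin{proof}
Give a component $K$ of $U_a$ the weight $w(K)=\mu_a(K)$, and a component $K'$ of $W_b$ the weight $w(K')=10\nu_b(K')$. The sum of all weights is at most $m+30$. Call a link from $K$ to $K'$ \emph{forward} if $w(K)\le w(K')$, and \emph{backward} otherwise.

For $z\in U_a$ let $d(z)$ be the number of $b$ such that a forward $(a,b)$-link starts at $z$. Let $d(K)$ be the maximum of $d$ on $K$. Fix a vertex attaining it, together with $d(K)$ forward links from this vertex with distinct indices $b$.

Given $s>0$, call a component \emph{heavy} if its weight exceeds $s$. Let $K\subset U_a$ be heavy with $d(K)\ge1$. The final part of each chosen link lies in a heavy $W$-component. Stop each link just before it first meets a heavy $W$-component. The stopped links form a non-empty connected subset of $K$. This subset avoids all heavy $W$-components, and by (3) it is adjacent to at least $d(K)$ of them.

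Contract these subsets and the heavy $W$-components. A bipartite planar graph has at most twice as many edges as vertices. Hence $\sum_{w(K)>s}d(K)$ is at most twice the number of all heavy components. Integration over $s$ gives
\[
\sum_Kw(K)d(K)\le2(m+30).
\]
The left side bounds the sum over $(a,b)$ of the probabilities of forward links. Exchange the roles of $U$ and $W$. Because of the factor $10$, the corresponding sum for backward links is at most $2(m+30)/10$. Therefore $\frac{27}{10}m\le\frac{22}{10}(m+30)$, which means $m\le132$.
\end{proof}

\subsection{Couplings along the approximating networks}

\begin{lemma}\label{LM:transfer}
Let $\sE_n$ Mosco converge to $\sE$, and fix $t>0$. Let $\sigma+\sigma^0$ be a coupling of $\mu$ and $\nu$, where $\sigma\le Dp_t$ and $\sigma^0$ is carried by the diagonal. Let $N_n\subset\Omega^2$ be measurable and disjoint from the diagonal. Then $\mu$ and $\nu$ have couplings $\gamma_n$ with
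\[
\limsup_n\gamma_n(N_n)\le D\limsup_np^n_t(N_n).
\]
\end{lemma}
\begin{proof}
Approximate $d\sigma/dp_t$ within $\eps$ in $L^1(p_t)$ by a linear combination $g$ of indicators of product sets, with $0\le g\le D$. Since $P^n_t\to P_t$ strongly, the marginals of $gp^n_t$ converge in $L^1$ to those of $gp_t$. Apply Lemma~\ref{LM:trim} to $1_{N_n^c}\,gp_t^n+\sigma^0$. This gives the bound up to $3\eps$, and a diagonal argument removes $\eps$.
\end{proof}

We also need a maximal inequality. Let $X$ be the stationary Markov chain of a network $\sE$, and let $f$ be a function on its vertices. The decomposition of Lyons and Zheng \cite{LZ88} reads
\[
2(f(X_s)-f(X_0))=M_s-(\widehat M_t-\widehat M_{t-s}),\qquad s\le t.
\]
Here $M$ and $\widehat M$ are the Dynkin martingales of $f$ for $X$ and for its time reversal. Both have variance $2t\sE(f)$ at time $t$. Doob's inequality gives
\begin{equation}\label{eq:LZ}
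\mathbf E\sup_{s\le t}|f(X_s)-f(X_0)|^2\le18\,t\,\sE(f).
\end{equation}

\subsection{Exclusion of long jumps}

\begin{theorem}\label{THM:jump}
Suppose that $\sE\in\fD$ is finite on Lipschitz functions and satisfies {\rm(LJ)} and {\rm(UV)}. Then $\sE\notin\fM$.
\end{theorem}
\begin{proof}
Suppose that $\sE\in\fM$. By Theorem~\ref{THM:network} it is a Mosco limit of planar networks $\sE_n$. We will contradict Lemma~\ref{LM:count} with $m=133$. A point of $\Omega$ also stands for the vertex whose cell contains it.

\emph{Step 1: the sets and the measures.} We may assume that $B$ has centre $0$ and radius $2\ell$. Take distinct points $q_1,\dots,q_m\in[-\ell,\ell]\times\{0\}$, and put $o_1=(0,\ell)$ and $o_2=(0,-\ell)$. Fix $0<r\le\ell/2$ such that $q_{a'}$ is at distance at least $2r$ from the segment $[q_a,o_b]$ whenever $a'\ne a$.

Let $\psi$ be a smooth probability density supported in $\{|x|\le r/40\}$, and put $\psi_y=\psi(\cdot-y)$. Set
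\[
\mu_a=\psi_{q_a},\qquad\nu_1=\psi_{o_1},\qquad\nu_2=\psi_{o_2},\qquad\nu_3=1_Z/|Z|.
\]
Take a Lipschitz function $0\le\chi\le1$ with $\chi=0$ on $B$ and $\chi=1$ on $Z$. Put $\Phi(x)=(x,\chi(x))\in\bR^2\times\bR$, and let $E$ be the sum of the energies of its three coordinates. For $\lambda>0$ put
\[
\Phi_n=(\xi_n,\zeta_n):=\lambda R^n_\lambda\Phi .
\]
By \eqref{eq:resenergy} and (F2), the total $\sE_n$-energy of $\Phi_n$ has upper limit at most $E$, for every $\lambda$.

We use two thresholds, $0<\delta'<1/4$ and $0<\delta\le\min(\delta'/2,r/40)$. Writing $\xi_n^{(2)}$ for the second coordinate of $\xi_n$, define
\begin{gather*}
U_a=\{\zeta_n\le\delta',\ |\xi_n-q_a|<r\},\qquad W_3=\{\zeta_n>\delta\},\\
W_1=\{\zeta_n\le\delta,\ \xi_n^{(2)}>r/4\},\qquad W_2=\{\zeta_n\le\delta,\ \xi_n^{(2)}<-r/4\}.
\end{gather*}
The $U_a$ are pairwise disjoint, and so are the $W_b$. Call $x\in\Omega$ \emph{good} if $|\Phi_n(x)-\Phi(x)|\le\delta/2$. As $n\to\infty$, the measure of the remaining points has upper limit at most
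\[
\beta(\lambda):=4\delta^{-2}\|\lambda R_\lambda\Phi-\Phi\|^2 .
\]
This tends to zero as $\lambda\to\infty$. We will fix $\delta'$ and $\delta$ in Step 2, and $\lambda$ only in Step 4.

\emph{Step 2: links to $W_3$.} Run the stationary chain $X$ of $\sE_n$ for the time $t=1/\lambda$. Choose $x$ and $y$ uniformly in the cells of $X_0$ and $X_t$. Then $(x,y)$ has law $p^n_t$. Suppose that $x\in\operatorname{supp}\mu_a$ and $y\in Z$ are both good. Then
\begin{equation}\label{eq:ends}
|\xi_n(X_0)-q_a|\le r/20,\qquad\zeta_n(X_0)\le\delta,\qquad\zeta_n(X_t)\ge1/2 .
\end{equation}
The trajectory is an $(a,3)$-link unless one of the following occurs by time $t$:
\begin{itemize}
\item[(i)] $\xi_n$ moves more than $r/8$ from its initial value, and then or later $\zeta_n\le\delta'$;
\item[(ii)] $\zeta_n$ exceeds $\delta'$, and later $\zeta_n\le\delta$.
\end{itemize}
Indeed, if (i) fails, every visited vertex with $\zeta_n\le\delta'$ has $|\xi_n-q_a|<r/4$. Such a vertex lies in $U_a$ and outside $W_1\cup W_2$. Vertices with $\zeta_n>\delta'$ lie in none of our sets except $W_3$. If (ii) fails, the trajectory stays in $W_3$ from the first time that $\zeta_n>\delta'$.

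The function $\zeta_n$ is non-negative and $(\lambda-L_n)\zeta_n\ge0$. So $e^{-\lambda s}\zeta_n(X_s)$ is a supermartingale. If $\zeta_n\le u$ at a stopping time not exceeding $t$, the conditional probability of $\zeta_n(X_t)\ge1/2$ is therefore at most $2eu$. Combine this with \eqref{eq:LZ}. The probability that \eqref{eq:ends} holds together with (i) or (ii) has upper limit at most
\[
C_0\,tE\big(\delta'/r^2+\delta/\delta'^2\big),
\]
where $C_0$ is an absolute constant.

For large $\lambda$, (LJ) gives $\mu_a\otimes\nu_3\le(D/t)p_t$ with $D=\|\psi\|_\infty/(c|Z|)$. Apply Lemma~\ref{LM:transfer} to the set of pairs of good points in $\operatorname{supp}\mu_a\times Z$ that are not the ends of an $(a,3)$-link. We obtain couplings of $\mu_a$ and $\nu_3$ for which the probability of having no link has upper limit at most
\begin{equation}\label{eq:loss3}
C_0DE\big(\delta'/r^2+\delta/\delta'^2\big)+\big(\|\psi\|_\infty+|Z|^{-1}\big)\beta(\lambda).
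\end{equation}
Fix $\delta'$ and then $\delta$ so that the first term is less than $1/20$.

\emph{Step 3: links to $W_1$ and $W_2$.} Fix $a$ and $b\in\{1,2\}$. Write $o_b-q_a=l\mathbf e$ with $|\mathbf e|=1$. Take $\rho\le r/2$ and a small time $\tau$, and put $I_\tau=\int_{|h|\le\rho}|h|k_\tau(h)\,dh$. The bound in (UV) implies $\int_{|h|\le\rho}k_\tau\,dh\le1$.

For $0<\theta\le1$, let $\kappa$ be the probability measure with density $\theta k_\tau$ on the half-disc $\{|h|\le\rho,\ h\cdot\mathbf e>0\}$ and with its remaining mass at $0$. Since $k_\tau$ is radial,
\[
\bar h:=\int h\,d\kappa=\frac{\theta I_\tau}\pi\,\mathbf e,\qquad\int|h|^2d\kappa\le\frac{\rho\,\theta I_\tau}2 .
\]
Choose $\theta$ so that $N=\pi l/(\theta I_\tau)$ is an integer, and put $y_i=q_a+i\bar h$. Then $y_N=o_b$. Taylor's formula around $\bar h$ gives
\begin{equation}\label{eq:taylor}
\|\psi_{y_i}*\kappa-\psi_{y_{i+1}}\|_{L^1}\le C_\psi\,\rho\,\theta I_\tau,
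\end{equation}
where $C_\psi$ depends only on $\psi$.

Call a pair $(x,y)$ \emph{calm} if some walk from $x$ to $y$ keeps $\Phi_n$ within $\delta/2$ of $\Phi_n(x)$. Diagonal pairs are calm. By \eqref{eq:LZ}, the $p^n_\tau$-measure of the other pairs has upper limit at most $72\tau E/\delta^2$.

Adding an independent $\kappa$-distributed step couples $\psi_{y_i}$ with $\psi_{y_i}*\kappa$. By (UV), the off-diagonal part of this coupling is at most $\theta\|\psi\|_\infty p_\tau$. Apply Lemma~\ref{LM:transfer} to the pairs that are not calm, and correct the second marginal using \eqref{eq:taylor}. Then compose the $N$ couplings. We obtain random points $x_0,\dots,x_N$ with laws $\psi_{y_0},\dots,\psi_{y_N}$. The probability that some $x_i$ is not good, or that some $(x_i,x_{i+1})$ is not calm, has upper limit at most
\begin{equation}\label{eq:loss12}
\pi lC_\psi\,\rho+\frac{72\pi lE\|\psi\|_\infty}{\delta^2}\cdot\frac\tau{I_\tau}+(N+1)\|\psi\|_\infty\beta(\lambda).
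\end{equation}
Fix $\rho$, and then use (UV) to fix $\tau$, so that the first two terms add up to less than $1/20$. These choices, and the number $N$, do not depend on $\lambda$.

Outside the exceptional event, concatenate the calm walks. On the walk from $x_i$ to $x_{i+1}$ we have $\zeta_n\le\delta$ and $|\xi_n-y_i|\le r/20$. If $|y_i-q_a|\le r/2$, this walk lies in $U_a$. Otherwise it lies in $W_b$, because $[q_a,o_b]$ makes an angle of at least $\pi/4$ with the horizontal axis and
\[
\frac r{2\sqrt2}-\frac r{20}>\frac r4 .
\]
The same bounds, and the choice of $r$, show that the walk avoids the other sets $U_{a'}$ and $W_{b'}$. They also show that $x_0\notin W_b$ and $x_N\notin U_a$. So we have an $(a,b)$-link.

\emph{Step 4: conclusion.} Choose $\lambda$ so large that the last terms of \eqref{eq:loss3} and \eqref{eq:loss12} are less than $1/20$ for all $a$ and $b$. For large $n$ the hypothesis of Lemma~\ref{LM:count} then holds with $m=133$, which is impossible.
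\end{proof}

\section{Examples}\label{SEC7}

\subsection{Yosida approximations}\label{SEC71}
If $\sE\in\fM$, then $\sE^\lambda\in\fM$. The mechanism is that of double porosity \cite{ADH90}.

Suppose first that $\sE$ is a planar network. Shrink the cell of each vertex $v$ to a small subset of $\Omega_v$. Cut the rest of $\Omega_v$ into pieces $A$ of small diameter, and attach each piece to $v$ as a leaf with conductance $\lambda|A|$. The new network is planar. Its energy is $\sE(f)+\lambda\int(u-f)^2dx$, where $f$ lists the values at the old vertices and the integral is over the leaves. Along a sequence bounded in $L^2$ and in energy, $f$ stays bounded. By \eqref{eq:yosida} and weak lower semicontinuity of the norm, these networks Mosco converge to $\sE^\lambda$. The general case follows from Theorem~\ref{THM:network} and (F2).

Starting from a single vertex, we find that the non-local form
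\begin{equation}\label{eq:mean}
\iint_{\Omega^2}(u(x)-u(y))^2dx\,dy
\end{equation}
belongs to $\fM$. It satisfies (LJ), so (UV) cannot be dropped from Theorem~\ref{THM:jump}.

If the leaves are not refined, the same construction gives networks on complete graphs of every size. By Lemma~\ref{LM:frac}~(2), $K_8$ is not fractionally planar. So bipartiteness cannot be dropped from Theorem~\ref{THM:bip}.

\subsection{Complete bipartite graphs}

\begin{corollary}
A network with graph $K_{p,q}$ belongs to $\fM$ if and only if $(p-2)(q-2)\le4$. In particular $\fM\ne\fD$.
\end{corollary}
\begin{proof}
The inequality is the same as $pq\le2(p+q)$. It is necessary by Theorem~\ref{THM:bip} and Lemma~\ref{LM:frac}~(2). Conversely, $K_{1,q}$ is planar, and for $p,q\ge2$ the genus of $K_{p,q}$ is $\lceil(p-2)(q-2)/4\rceil$ by Ringel's theorem \cite{R65}. Apply Lemma~\ref{LM:frac}~(1) and Theorem~\ref{THM:bip}.
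\end{proof}

\subsection{Diffusions with a continuous jump kernel}

\begin{corollary}
Let $\sE_\alpha$ be a diffusion functional, and let $j\ge0$ be bounded, symmetric and continuous on $\Omega^2$. Then
\[
\sE(u)=\sE_\alpha(u)+\iint_{\Omega^2}(u(x)-u(y))^2j(x,y)\,dx\,dy
\]
belongs to $\fM$ if and only if $j\equiv0$.
\end{corollary}
\begin{proof}
Suppose that $j\not\equiv0$. Then $j$ is bounded below by a positive constant on $B'\times Z'$, for two discs with disjoint closures in $\Omega$. Let $B$ and $Z$ be smaller concentric discs. Let $P^\alpha_t$ be the semigroup of $\sE_\alpha$, and let $J$ be the integral operator with kernel $j$. With $C=2\sup j$, the perturbation series gives the inequality of kernels
\[
e^{Ct}P_t\ge P_t^\alpha+2\int_0^tP^\alpha_sJP^\alpha_{t-s}\,ds .
\]
For small $t$, the kernel of $P^\alpha_t$ is at least $c/t$ when $x\in B\cup Z$ and $|x-y|\le\sqrt t$. This is the lower bound for the Dirichlet heat kernel of a disc \cite{FS86}, which $P_t^\alpha$ dominates.

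The first term therefore gives (UV), with $\int_{|h|\le\rho}|h|k_t\,dh$ of order $\sqrt t$. The same bound shows that $P^\alpha_s1_{B'}$ on $B$ and $P^\alpha_s1_{Z'}$ on $Z$ are bounded below for small $s$. So the second term gives (LJ), and Theorem~\ref{THM:jump} applies.
\end{proof}

Thus $\fM$ is not convex. It contains the Dirichlet integral and the form \eqref{eq:mean}, but not their average.

\subsection{Stable forms}
For $0<s<2$ consider
\[
\sE(u)=\iint_{\Omega^2}\frac{(u(x)-u(y))^2}{|x-y|^{2+s}}\,dx\,dy .
\]
By Theorem~\ref{THM:gamma}, this is the $\Gamma$-limit of a sequence of diffusion functionals. Chen and Kumagai \cite[Theorem~1.1]{CK03} proved that its heat kernel is at least $c\min(t^{-2/s},t|x-y|^{-2-s})$ for $t\le1$. This gives (LJ). It also gives (UV) when $s\ge1$, because then $\int_{t^{1/s}}^\rho u^{-s}du\to\infty$ as $t\downarrow0$.

Hence for $1\le s<2$ the stable form is a $\Gamma$-limit of planar diffusions, but no sequence of planar diffusion semigroups converges strongly to its semigroup.

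\appendix
\section{Proof of Lemma~\ref{LM:geom}}\label{APP}

We use the fact that a planar graph can be drawn with its vertices at prescribed positions; compare \cite{PW01}.

\begin{proof}[Proof of Lemma~\ref{LM:geom}]
Approximate the cells by disjoint compact sets, cover these by the squares of a fine grid, and shrink each square slightly. We obtain finite unions $S_v$ of closed squares in $\Omega$ with $|S_v\triangle\Omega_v|<\eps$, and all the squares are pairwise disjoint.

For each square of $S_v$, attach a leaf to $v$. The enlarged graph is planar. Draw it with polygonal edges in a small disc of $\Omega$ that contains no centre of a square. The complement of a finite set in $\Omega$ is connected. So we can move the leaves one at a time to the centres of their squares, along polygonal arcs that avoid the other leaves and centres. Each move is realized by a piecewise linear homeomorphism supported near the arc.

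A sufficiently small square around each centre now meets the drawing only in the last segment of the corresponding leaf edge. Expand it onto the original square by a piecewise linear homeomorphism supported in a slightly larger square. These supports can be taken disjoint. After this, every square of $S_v$ meets the drawing only in a terminal arc of its own leaf edge.

On each original edge $e=vw$ choose a short straight segment. Take a thin rectangle with this segment as its axis, disjoint from the squares and meeting the drawing only along its axis. Choose these rectangles with disjoint closures. Cut each one across its axis into three equal parts. The closed middle part is $Q_e$. The two open outer parts are the \emph{caps} of $v$ and $w$.

Let $T_v$ be the union of $S_v$, the leaf edges at $v$, and the arcs of the original edges from $v$ to the centres of its caps. The sets $T_v$ are compact, connected and pairwise disjoint. Each avoids all the $Q_e$ and the closed caps of the other vertices. Let $D_v$ be the union of the caps of $v$ and a sufficiently small connected open neighbourhood of $T_v$. These sets have the required properties.
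\end{proof}

\begin{thebibliography}{99}

\bibitem{AS08} J.-J. Alibert and P. Seppecher, \emph{Closure of the set of diffusion functionals -- the one dimensional case}, Potential Anal. 28 (2008), 335--356.

\bibitem{ADH90} T. Arbogast, J. Douglas and U. Hornung, \emph{Derivation of the double porosity model of single phase flow via homogenization theory}, SIAM J. Math. Anal. 21 (1990), 823--836.

\bibitem{BC07} M. Briane and J. Casado-D\'iaz, \emph{Asymptotic behaviour of equicoercive diffusion energies in dimension two}, Calc. Var. Partial Differential Equations 29 (2007), 455--479.

\bibitem{CS02} M. Camar-Eddine and P. Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. 12 (2002), 1153--1176.

\bibitem{CK03} Z.-Q. Chen and T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003), 27--62.

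\bibitem{DM93} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.

\bibitem{FS86} E. B. Fabes and D. W. Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. 96 (1986), 327--338.

\bibitem{Fe85} M. Fellows, \emph{Encoding Graphs in Graphs}, Ph.D. thesis, University of California, San Diego, 1985.

\bibitem{Li22} L. Li, \emph{On diffusions with discontinuous scales}, arXiv preprint, August 2022.

\bibitem{LZ88} T. J. Lyons and W. A. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988), 249--271.

\bibitem{M94} U. Mosco, \emph{Composite media and asymptotic Dirichlet forms}, J. Funct. Anal. 123 (1994), 368--421.

\bibitem{N88} S. Negami, \emph{The spherical genus and virtually planar graphs}, Discrete Math. 70 (1988), 159--168.

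\bibitem{PW01} J. Pach and R. Wenger, \emph{Embedding planar graphs at fixed vertex locations}, Graphs Combin. 17 (2001), 717--728.

\bibitem{R65} G. Ringel, \emph{Das Geschlecht des vollst\"andigen paaren Graphen}, Abh. Math. Sem. Univ. Hamburg 28 (1965), 139--150.

\bibitem{RS04} N. Robertson and P. D. Seymour, \emph{Graph minors. XX. Wagner's conjecture}, J. Combin. Theory Ser. B 92 (2004), 325--357.

\bibitem{S79} D. Sch\"utze, \emph{One-dimensional diffusions with discontinuous scale}, Z. Wahrsch. Verw. Gebiete 49 (1979), 97--104.

\end{thebibliography}

\end{document}
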